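\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[Strong zero modes in the chiral clock chain]
{Divergence and absence of strong edge zero modes in the chiral clock chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=H_0+fV$ be the Hamiltonian of the chiral $\mathbb Z_3$ clock (or parafermion) chain on a half-line, and let $r\in(1,2]$ be the ratio of the energies of its two kinds of domain walls. We prove: if $r$ is irrational, then Fendley's series $\sum f^n\Psi_n$ for the edge zero mode satisfies
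$$ \|\Psi_n\|^{1/n}\to\infty, $$
so its radius of convergence is zero. If $r=p/q$ in lowest terms and $3\nmid p+q$, then the series does not exist, and for every sufficiently small $f\neq0$ the chain has no strong zero mode at all, however slowly its tails are allowed to decay. We also find all poles of the analogous series for the Ising chain with second neighbor coupling, and prove its divergence for irrational couplings.
\end{abstract}

\maketitle

\section{Introduction. Main Results.}

The chiral clock chain, considered on the sites $j=1,2,\ldots$, has the Hamiltonian $H=H_0+fV$, where
\begin{equation}\label{i1}
H_0=-\sum_j\left(e^{i\theta}\sigma_j\sigma_{j+1}^*+e^{-i\theta}\sigma_j^*\sigma_{j+1}\right),
\quad V=\sum_jV_j,\quad V_j=e^{i\phi}\tau_j+e^{-i\phi}\tau_j^*,
\end{equation}
and $f,\theta,\phi$ are real. Each site carries a spin $s_j\in\mathbb Z_3$. The operator $\sigma_j$ multiplies by $\omega^{s_j}$, $\omega=e^{2\pi i/3}$, and $\tau_j$ adds $1$ to $s_j$. The phase $\phi$ is arbitrary and fixed throughout.

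Let $\cA$ be the norm closure of the local operators, $\alpha_t$ the dynamics generated by $H$ on $\cA$, and $\beta$ the automorphism that shifts all spins by $1$. A {\em strong zero mode} is an invertible $\Psi\in\cA$ such that
\begin{equation}\label{i2}
\alpha_t(\Psi)=\Psi\quad\text{for all }t,\qquad \beta(\Psi)=\omega^{\pm1}\Psi .
\end{equation}
On chains of finite length $L$ one usually asks for charged operators with $\Psi_L^3=1$ whose commutator with the Hamiltonian is exponentially small in $L$. They make the whole spectrum asymptotically threefold degenerate. If they are bounded and localized at the left edge uniformly in $L$, then their norm limit points satisfy (\ref{i2}). For background and for the parafermion form of (\ref{i1}) we refer to \cite{F12,AF}.

For $f=0$ the operator $\sigma_1$ is a strong zero mode. By a {\em formal zero mode} we mean a series $\sum f^n\Psi_n$ with local coefficients such that
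\begin{equation}\label{i3}
\Psi_0=\sigma_1,\qquad [H_0,\Psi_n]+[V,\Psi_{n-1}]=0,\quad n\ge1 .
\end{equation}
In the Ising chain and in the XYZ chain the analogous series converge for small coupling (A. Kitaev \cite{Ki}, P. Fendley \cite{F16}). The clock chain raises two questions.

(i) What is the radius of convergence of the series (\ref{i3})?

(ii) Regardless of the series, is there a strong zero mode for small $f\neq0$?

P. Fendley \cite{F12} introduced the series and posed Question (i). He conjectured that it converges when $|f|$ is small compared with $|\sin3\theta|$; see also \cite{AF}. A. Jermyn, R. Mong, J. Alicea and P. Fendley \cite{JMAF} explained why the mode is lost at $\theta=0$, and gave evidence that chirality restores it.

N. Moran, D. Pellegrino, J. K. Slingerland and G. Kells \cite{MPSK} made the opposite prediction. They found a dense set of resonant angles, at which unperturbed levels with different edge spins cross. From low order perturbation theory and exact diagonalization they inferred that the radius of convergence is generically zero, and that strong zero modes are generically absent. In \cite{PKMS} they constructed the formal series away from resonances. Approximate modes with long lifetimes were studied in \cite{KYLF,EFKN} and, by a variational method, in \cite{TR}. As far as we know, neither divergence of the series nor absence of a mode at a given $f\ne0$ has been proved for a chiral angle.

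The substitutions $s_j\to s_j+j$, $s_j\to-s_j$ and $H\to-H$ reduce every angle with $\sin3\theta\neq0$ to the range $0<\theta\le\pi/6$, which we assume from now on. Put
\begin{equation}\label{i4}
r=r(\theta)=\frac{\sin(\pi/3+\theta)}{\sin(\pi/3-\theta)}\in(1,2].
\end{equation}
We call $\theta$ {\em resonant} if $r=p/q$ in lowest terms and $3\nmid p+q$.

We answer Question (i) for every irrational $r$ (see Thm.~\ref{thm1}). Each formal zero mode satisfies, even in the normalized Hilbert--Schmidt norm,
\begin{equation}\label{i5}
\lim_{n\to\infty}\|\Psi_n\|_2^{1/n}=\infty,\qquad
\limsup_{n\to\infty}\frac{\log n}{n}\,\|\Psi_n\|_2^{1/n}>0 .
\end{equation}
At resonant angles there is no formal zero mode.

As to Question (ii), let $\theta_0$ be resonant and $N=\lfloor 2(p+q)/3\rfloor$. Then (see Thm.~\ref{thm3}) there is no strong zero mode in a cusp
\begin{equation}\label{i6}
0<|f|<f_0(\theta_0),\qquad|\theta-\theta_0|\le|f|^N .
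\end{equation}
These cusps touch the axis $f=0$ in a dense set. So the region of strong zero modes conjectured in \cite{F12} does not exist. What remains open is listed in Sect.~6.

The proof of (\ref{i5}) also applies to the Ising chain with second neighbor coupling (see Sect.~4, Thm.~\ref{thm2}).

All three theorems rest on a product formula for certain matrix elements of perturbation theory (Lemma~\ref{prod}). For (\ref{i6}) we use it to show that $p$ domain walls of one kind, sent to the edge from infinity, come back with nonzero amplitude as $q$ walls of the other kind.

\section{Preliminaries}

1. Put $d_j=s_{j+1}-s_j\in\mathbb Z_3$. If $d_j\ne0$, we say that the bond $j$ carries a {\em wall of type} $d_j$. The energy of this bond is $-2\cos(\theta-2\pi d_j/3)$. We subtract a constant and divide $H$ by $2\sqrt3\sin(\pi/3-\theta)$, which only rescales $f$. Then
\begin{equation}\label{p1}
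H_0=\sum_j\eps(d_j),\qquad \eps(0)=0,\quad\eps(1)=1,\quad\eps(2)=r .
\end{equation}
Suppose that a change of finitely many spins alters the numbers of walls of the two types by $m_1$ and $m_2$. Then it alters the energy by $m_1+rm_2$, and $s_1$ by $-(m_1+2m_2)$. Hence
\begin{equation}\label{p2}
\text{if $\theta$ is not resonant, every change of $s_1$ changes the energy.}
\end{equation}

Let $\cA_n$ be the algebra of operators on the first $n$ sites, and let
$$\cB_n=\{A\in\cA_{n+1}:\ [A,\sigma_{n+1}]=0\}.$$
An operator in $\cB_n$ changes only the first $n$ spins, but may depend on $s_{n+1}$. We have
\begin{equation}\label{p3}
[H_0,\cB_n]\subset\cB_n,\qquad[V,\cB_n]\subset\cA_{n+1}\subset\cB_{n+1}.
\end{equation}
We write $\tr$ for the normalized trace and $\|A\|_2^2=\tr A^*A$. The map $[H_0,\cdot\,]$ is symmetric for the corresponding scalar product.
\vspace{3mm}

2. A {\em string} of length $n$ consists of a configuration $s$ and signs $a_1,\ldots,a_n\in\{\pm1\}$. Let $s^k$ be obtained from $s$ by adding $a_j$ to $s_j$ for all $j\le k$. For $A\in\cB_k$ put
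$$A[k]=\langle s^k|A|s\rangle,\qquad D_k=H_0(s^k)-H_0(s).$$
For $k<n$, define $A[k]'$ and $D_k'$ in the same way, with $s_{k+1}$ replaced by $s_{k+1}+a_{k+1}$ in both configurations. Explicitly,
\begin{equation}\label{p4}
\begin{split}
D_k&=\Omega_k+\eps(d_k-a_k)-\eps(d_k),\\
D_k'&=\Omega_k+\eps(d_k+a_{k+1}-a_k)-\eps(d_k+a_{k+1}),\\
\Omega_k&=\sum_{j<k}\left(\eps(d_j+a_{j+1}-a_j)-\eps(d_j)\right).
\end{split}
\end{equation}
In both cases $a_{k+1}=\pm a_k$, the number $D_k-D_k'$ is, up to sign, a second difference of $\eps$. Therefore
\begin{equation}\label{p5}
|D_k-D_k'|\in\{2-r,\ 2r-1,\ 1+r\}.
\end{equation}

It was observed in \cite{F12} that the terms of greatest length in (\ref{i3}) obey a closed recursion. Along a string this recursion can be solved.

\begin{Lemma}\label{prod}
Let $\Psi_0=\sigma_1$ and $\Psi_k\in\cB_k$ for $k\le n$, and put $G_k=[H_0,\Psi_k]+[V,\Psi_{k-1}]$. Suppose that for some string of length $n$
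$$D_kD_k'\ne0,\qquad G_k[k]=G_k[k]'=0,\qquad 1\le k<n .$$
Then
\begin{equation}\label{p6}
\bigl|G_n[n]-D_n\Psi_n[n]\bigr|=\sqrt3\,\prod_{k=1}^{n-1}\left|\frac1{D_k}-\frac1{D_k'}\right| .
\end{equation}
\end{Lemma}

\begin{proof}
Since $[V,\Psi_{k-1}]\in\cA_k$, its primed and unprimed elements have a common value $c_k$. Thus
$$G_k[k]=D_k\Psi_k[k]+c_k,\qquad G_k[k]'=D_k'\Psi_k[k]'+c_k .$$
In $[V,\Psi_k]$ only the term $[V_{k+1},\Psi_k]$ changes $s_{k+1}$, so
$$c_{k+1}=e^{ia_{k+1}\phi}\left(\Psi_k[k]-\Psi_k[k]'\right).$$
This gives $|c_1|=|1-\omega|=\sqrt3$, and $|c_{k+1}|=|c_k|\,|1/D_k-1/D_k'|$ for $1\le k<n$.
\end{proof}

3. At a resonant angle we have $2\le q<p<2q$. Among the configurations that vanish at all large $j$, those of energy $p$ are of two kinds. Those of {\em type 1} have $p$ walls of type 1, no other walls, and $s_1=-p$. Those of {\em type 2} have $q$ walls of type 2, no other walls, and $s_1=-2q$. Since $3\nmid p+q$, the first spin determines the type.

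\begin{Lemma}\label{string}
Let $\theta$ be resonant. There is a string of length $N=\lfloor2(p+q)/3\rfloor$ such that $s$ has type 1, $s^N$ has type 2, both have a wall on the bond $N$, and $D_kD_k'\neq0$ for $1\le k<N$. For this string $D_N=0$, and the right side of (\ref{p6}) is not zero.
\end{Lemma}

\begin{proof}
Take alternating signs with $a_N=-1$. The passage from $s$ to $s^N$ adds $-2a_j\equiv a_j$ to $d_j$ for $j<N$, and adds $1$ to $d_N$. So it raises $m=\lfloor N/2\rfloor+1$ bonds and lowers $N-m$ bonds. Checking the two residues of $p+q$, we find
$$N+m=p+q,\qquad m=\lceil(p+q)/3\rceil\le q .$$
Put $d_j=1$ on the raised bonds and on $p-m$ of the lowered ones. Put $d_j=0$ on the other $q-m$ lowered bonds, and $s_j=0$ for $j>N$. Then $s$ has type 1 and $s^N$ has type 2.

Let $1\le k<N$. If $D_k=0$, then $s^k$ has energy $p$ and the same first spin as $s^N$, so it has type 2. But its bond $N$ carries a wall of type 1. If $D_k'=0$, then the configuration in which only the spins $k+1,\ldots,N$ are shifted has energy $p$ and the same first spin as $s$, so it has type 1. But its bond $N$ carries a wall of type 2. Hence $D_kD_k'\ne0$. The last claim follows from (\ref{p5}), because $r<2$.
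\end{proof}

\section{Divergence of the zero mode series}

\begin{Theorem}\label{thm1}
(a) A formal zero mode exists if and only if $\theta$ is not resonant.

(b) If $r$ is irrational, then every formal zero mode satisfies (\ref{i5}).

(c) If $r$ is irrational, then there is no $\cA$-valued function $\Psi(f)$, holomorphic near $0$, such that $\Psi(0)=\sigma_1$ and $\Psi(f)$ is conserved by the dynamics of $H_0+fV$ for real $f$.
\end{Theorem}

\begin{proof}
{\em Step 1. Every formal zero mode has $\Psi_k\in\cB_k$.} We argue from the rightmost site, as is usual in proofs of non-integrability \cite{Sh}.

Suppose that $\Psi_{k-1}\in\cB_{k-1}$, and that the least $m$ with $\Psi_k\in\cB_m$ exceeds $k$. Let $Z\ne0$ be the component of $\Psi_k$ orthogonal to $\cB_{m-1}$. By (\ref{i3}) and (\ref{p3}) we have $[H_0,\Psi_k]\in\cB_{m-1}$, so $[H_0,Z]=0$. By the next equation in (\ref{i3}), the elements of $[V,\Psi_k]$ between configurations of equal energy vanish.

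Fix configurations $u,u'$ of the first $m$ spins. Put $z(t)=\langle u',t|Z|u,t\rangle$, where $t=s_{m+1}$, and suppose that $z(t)\neq0$. Then $(u,t,t')$ and $(u',t,t')$ have equal energy for each value $t'$ of $s_{m+2}$. Choose $t'$ so that $d_{m+1}=d_m+1$ in $(u',t,t')$. Raising $t$ by $1$ then exchanges these two bonds and preserves the energy. So the element of $[V,\Psi_k]$ from $(u,t,t')$ to $(u',t+1,t')$ vanishes. This element equals $e^{i\phi}(z(t)-z(t+1))$. Repeating the argument, we see that $z$ is constant.

It follows, with $b=u_m'-u_m$, that $\eps(d-b)-\eps(d)$ does not depend on $d$. Its sum over $d$ is zero, so it vanishes, and $b=0$. Thus $Z$ does not depend on $s_{m+1}$ and does not change $s_m$. This means that $Z\in\cB_{m-1}$, a contradiction.

If $\theta$ is resonant, Lemmas \ref{prod} and \ref{string} now exclude a formal zero mode, because the left side of (\ref{p6}) would vanish.
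\vspace{3mm}

{\em Step 2. Proof of (b).} By (\ref{p2}), no $D_k$ or $D_k'$ vanishes. So for each string
\begin{equation}\label{d1}
3^{(n+1)/2}\|\Psi_n\|_2\ \ge\ |\Psi_n[n]|=\frac{\sqrt3}{|D_n|}\prod_{k<n}\left|\frac1{D_k}-\frac1{D_k'}\right| .
\end{equation}
We choose a string that first reaches a small denominator and then repeats it at every site.

Three consecutive signs $+,-,+$ raise one bond and lower the next. The differences $\eps(d+1)-\eps(d)$ are $1$, $r-1$ and $-r$. Hence, by choosing these two bonds, we can add to $\Omega$ any of the numbers $\pm(2-r)$, $\pm(1+r)$.

Let $Q$ be a large denominator of a convergent of the irrational number $\rho=(2-r)/(1+r)\in(0,1/2)$. The points $j\rho$, $0\le j<Q$, are $2/Q$-dense modulo $1$. So there are integers $j,l$ with $|j|,|l|\le Q$ such that
$$\Omega=j(2-r)+l(1+r)\qquad\text{satisfies}\qquad|\Omega+r|\le6/Q .$$
We start with $a_1=1$ and reach this value of $\Omega$ using at most $4Q$ bonds. After that we put $a_k=1$ and $d_k=0$. By (\ref{p4}), all subsequent denominators are $D_k=\Omega+r$ and $D_k'=\Omega-1$.

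For $k\le4Q$ we use (\ref{p5}) and the bounds $|D_k|,|D_k'|\le2k$. Each later factor in (\ref{d1}), including $1/|D_n|$, is at least $Q/7$. Therefore
\begin{equation}\label{d2}
|\Psi_n[n]|\ge\left(\frac{2-r}{64Q^2}\right)^{4Q}\left(\frac Q7\right)^{n-4Q},\qquad n>4Q .
\end{equation}
Letting $n\to\infty$ and then $Q\to\infty$, we get the first relation in (\ref{i5}). For $n=\lceil Q\log Q\rceil$ the $n$-th root of the right side of (\ref{d2}) is $(e^{-12}/7+o(1))\,Q$. This gives the second relation.
\vspace{3mm}

{\em Step 3. A normalization.} Let $\theta$ be non-resonant. Consider a series $\Phi=\sum f^k\Phi_k$ with $\Phi_k\in\cA$, $\Phi_0=\sigma_1$, such that
\begin{equation}\label{d3}
\Phi^3=1,\qquad\tr(\Phi\,[H,A])=0\quad\text{for all local }A .
\end{equation}
We claim that the coefficients are uniquely determined, and that $\Phi_k\in\cB_k$.

Put $E(A)=\frac13\sum_{j=0}^2\sigma_1^jA\sigma_1^{-j}$. By (\ref{p2}), the map $[H_0,\cdot\,]$ is a bijection of $\cB_m\cap\ker E$ for every $m$. Suppose that the claim holds below the order $k$. The second equation in (\ref{d3}), tested on $A\in\ker E$, shows that $(1-E)\Phi_k$ is the solution $X\in\cB_k\cap\ker E$ of
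$$[H_0,X]=-(1-E)[V,\Phi_{k-1}].$$
The first equation expresses $3\sigma_1^2E(\Phi_k)$ as a polynomial in $\Phi_0,\ldots,\Phi_{k-1}$. This proves the claim. In particular, $\Phi$ is a formal zero mode.
\vspace{3mm}

{\em Step 4. Existence, and proof of (c).} Let
\begin{equation}\label{d4}
H^L=H_0^L+fV^L=\sum_{j\le L}\left(\eps(d_j)+fV_j\right)\in\cB_L .
\end{equation}
By (\ref{p2}), on each eigenspace of $\sigma_{L+1}$ the operator $\sigma_1$ is a function of $H_0^L$. Extend this function to be locally constant near the spectrum, and apply it to $H^L$. We obtain a power series $\Phi^L$ with cube $1$ that commutes with $H^L$. The recursion of Step 3 applies to its coefficients of order $k\le L$. So they do not depend on $L$ and they solve (\ref{i3}). This completes (a).

Finally, let $\Psi(f)$ be as in (c). Let $g$ be the function equal to $\omega^j$ near $\omega^j$, $j=0,1,2$. Then $\Phi=g(\Psi)$ is holomorphic near $0$, has cube $1$, and is conserved for real $f$. Differentiating $\tr(\Phi\,\alpha_t(A))$ in $t$, we get (\ref{d3}). Thus $\Phi$ is a convergent formal zero mode, which contradicts (b).
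\end{proof}

\section{A collateral result for the Ising chain}

Consider spins $z_j=\pm1$, let $X_j$ flip $z_j$, and put
\begin{equation}\label{c1}
H=H_0+fV=-\sum_{j\ge1}(z_jz_{j+1}+Jz_jz_{j+2})+f\sum_{j\ge1}X_j .
\end{equation}
Flipping a finite set of spins that contains the first one changes $H_0$ by
\begin{equation}\label{c2}
2(m+m'J),\qquad m,m'\in\mathbb Z,\quad m\text{ odd}.
\end{equation}
So for irrational $J$ we may repeat Steps 3 and 4 above, with two frozen spins at the right end. They give a unique series $\Psi=\sum f^n\Psi_n$ with local coefficients such that $\Psi_0=z_1$, $\Psi^2=1$ and $[H,\Psi]=0$. Its coefficients are rational functions of $J$.

J. Kemp, N. Yao, C. Laumann and P. Fendley \cite{KYLF} computed this series to eleventh order. They found poles caused by resonances, and concluded from the growth of the errors that the series has to be truncated.

\begin{Theorem}\label{thm2}
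(a) A number $J$ is a pole of some $\Psi_n$ if and only if it is a rational number with odd numerator.

(b) For every irrational $J$ we have $\|\Psi_n\|_2^{1/n}\to\infty$.
\end{Theorem}

\begin{proof}
Let $z^S$ be obtained from $z$ by flipping the spins in $S$. For $|S|=n$ put $y_S(z)=\langle z^S|\Psi_n|z\rangle$ and $D_S(z)=H_0(z^S)-H_0(z)$. Call $S$ {\em connected} if $1\in S$ and consecutive elements of $S$ differ by at most $2$.

We claim that for $n\ge1$ the operator $\Psi_n$ changes at most $n$ spins, that $y_S=0$ unless $S$ is connected, and that $y_S$ depends only on the $z_i$ with $i\le\max S+2$. We use induction. The part of $\Psi_n$ that commutes with $z_1$ is $-\frac12z_1\sum_{0<k<n}\Psi_k\Psi_{n-k}$. It changes fewer than $n$ spins, since two connected sets always meet. For $S\ni1$ we have
\begin{equation}\label{c3}
D_S(z)\,y_S(z)=-\sum_{j\in S}\left(y_{S\setminus j}(z)-y_{S\setminus j}(z^{\{j\}})\right),\qquad y_\emptyset=z_1,
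\end{equation}
and the claim follows.

Let $S=\{j_1<\cdots<j_n\}$ be connected and contain no three consecutive integers. Then only $j=j_n$ contributes to (\ref{c3}). Write $D_k$ for $D_{\{j_1,\ldots,j_k\}}(z)$, and $D_k'$ for its value after flipping $z_{j_{k+1}}$. Since $j_{k+1}>j_{k-1}+2$, the right side of (\ref{c3}) for $\{j_1,\ldots,j_k\}$ does not depend on $z_{j_{k+1}}$. As in Lemma~\ref{prod}, we obtain
\begin{equation}\label{c4}
y_S(z)=\pm\frac2{D_n}\prod_{k<n}\frac{D_k-D_k'}{D_kD_k'},\qquad D_k-D_k'\in\{\pm4,\pm4J\}.
\end{equation}

We describe $(S,z)$ by a word. The letter $\bullet$ is a site of $S$ with spin $+1$, and the letters $+,-$ are sites outside $S$ with the indicated spin. Consider the following pieces and their contributions to $D_n$:
$$
\begin{array}{llll}
\text{beginnings:}& (\bullet)\mapsto0, &\quad& ({\bullet}\,{\bullet}\,{+}\,{\bullet})\mapsto4+2J;\\
\text{blocks:}& ({\pm}\,{\bullet})\mapsto\pm4, && ({\pm}\,{\bullet}\,{\bullet}\,{\pm}\,{\bullet})\mapsto\pm(8+4J);\\
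\text{ending:}& ({+}\,{+})\mapsto2+2J. &&
\end{array}
$$
For a word made of a beginning, any number of blocks and the ending, the contributions add up. So every number (\ref{c2}) occurs as $D_n$. The numerator in (\ref{c4}) vanishes only at $J=0$, and all denominators in the recursion have the form (\ref{c2}). This proves (a).

For irrational $J$ and small $\eta>0$, choose such a word with $|D_n|<\eta$, and denote this value by $D$. Insert before the ending the blocks $({+}\,{\bullet})$ and $({-}\,{\bullet})$ alternately, any number of times. Every new factor in (\ref{c4}) has $D_k=D$ and $D_k'=D-4J$, so its modulus is at least $1/(2\eta)$. Since $\Psi_n$ acts on the first $2n+1$ sites, we get $\liminf\|\Psi_n\|_2^{1/n}\ge1/(4\eta)$. This proves (b).
\end{proof}

\section{Absence of strong zero modes near resonant angles}

We return to the clock chain. In the next theorem $f$ is fixed, and nothing is assumed about the dependence of $\Psi$ on $f$ or about the rate of its localization.

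\begin{Theorem}\label{thm3}
Let $\theta_0$ be resonant, $r(\theta_0)=p/q$, and $N=\lfloor2(p+q)/3\rfloor$. There is $f_0>0$ such that the chain (\ref{i1}) has no strong zero mode if $0<|f|<f_0$ and $|\theta-\theta_0|\le|f|^N$.
\end{Theorem}

\begin{Corollary}\label{cor}
For every $\theta$ in a dense $G_\delta$ subset of $(0,\pi/6)$, there are arbitrarily small $f>0$ for which the chain has no strong zero mode.
\end{Corollary}

Indeed, for each $m$ the union over all resonant $\theta_0$ of the intervals $|\theta-\theta_0|<\min(f_0/2,1/m)^N$ is open and dense. It remains to intersect these unions.

\begin{proof}[Proof of Theorem \ref{thm3}]
We multiply $H$ by $q$ and rescale $f$ once more. Then
\begin{equation}\label{a1}
\eps(0)=0,\quad\eps(1)=q,\quad\eps(2)=p+\delta,\qquad|\delta|\le C|f|^N,\quad N\ge3 .
\end{equation}
In Steps 1--3 we treat $f$ and $\delta$ as independent small parameters. The symbol $O(\ell^{-\infty})$ means a bound $C_m\ell^{-m}$ for every $m$, uniform in all other variables.

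Let $\cH$ be the Hilbert space spanned by the configurations that vanish at all large $j$. Let $\cH_L$ be spanned by those that vanish for $j>L$; this subspace is invariant under $\cB_L$. Denote by $\cK_1,\cK_2\subset\cH$ the closed spans of the configurations of types 1 and 2, and by $P_1,P_2$ the projectors on them. Put $\cK=\cK_1\oplus\cK_2$ and $P=P_1+P_2$. We label a configuration of either type by the positions $x=(x_1<x_2<\cdots)$ of its walls. Let $\cK^m$ be the span of those whose walls all lie on the bonds $1,\ldots,m$, and let $\chi_m$ be the projector on $\cK\ominus\cK^m$.
\vspace{3mm}

{\em Step 1. Block diagonalization.} In the variables $d_1,\ldots,d_L$, the operator (\ref{d4}) on $\cH_L$ is a nearest neighbor perturbation of a non-interacting system with a unique gapped ground state. For such systems D. Yarotsky \cite[Thm.~1]{Y} gives the following. There is a constant $c$, independent of $L$, such that for $|f|<1/c$ the lowest eigenvalue $E^L$ is simple and
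\begin{equation}\label{a2}
\operatorname{Spec}(H^L-E^L)\subset\bigcup_{a\in\operatorname{Spec}H_0^L}\{\lambda:\ |\lambda-a|\le c|f|a\}.
\end{equation}
Hence, for small $f,\delta$ and all $L$, both the eigenvalue $E^L$ and the cluster near $E^L+pq$ lie at distance more than $1/2$ from the rest of the spectrum.

We use the quasi-adiabatic continuation of M. Hastings and X.-G. Wen \cite{HW}. Fix a real even Schwartz function $v$ with $\int v=1$, whose Fourier transform is supported in $(-1/2,1/2)$. Let $w$ be the odd function with $w(t)=\int_t^\infty v$ for $t>0$. With $\alpha^L_t$ the dynamics of $H^L$, put
$$\overline V_j=\int v(t)\,\alpha_t^L(V_j)\,dt,\qquad K=\int w(t)\,\alpha_t^L(V^L)\,dt .$$
Define the unitary $U\in\cB_L$ by $\partial_fU=iKU$ and $U|_{f=0}=1$, and set $\widetilde H^L=U^*H^LU$. Integration by parts gives $V^L+i[H^L,K]=\sum_{j\le L}\overline V_j$. Therefore $\partial_f\widetilde H^L=\sum_{j\le L}U^*\overline V_jU$, that is,
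\begin{equation}\label{a3}
\widetilde H^L=H_0^L+f\sum_{j\le L}W_j^L,\qquad W_j^L=\int_0^1(U^*\overline V_jU)(uf,\delta)\,du .
\end{equation}

By the choice of $v$, the operator $\partial_f\widetilde H^L$ commutes with the spectral projector of $\widetilde H^L$ on any cluster that is isolated by gaps larger than $1/2$. Such a projector is therefore constant in $f$. We draw two conclusions.

(A) On $\cH_L$, the operator $\widetilde H^L$ commutes with $P$, and the zero configuration $|0\rangle$ is its ground state.

(B) For $\delta=0$, all Taylor coefficients of $\widetilde H^L$ in $f$ commute with $H_0^L$. Indeed, for fixed $L$ and small enough $f$, all clusters are isolated.

We also need the following standard consequences of Lieb--Robinson bounds; see \cite{BMNS,NSY}, and \cite{BDF} for derivatives in parameters.

(C) As $L\to\infty$, $U^*AU\to\gamma(A)$ in norm for each $A\in\cA$, where $\gamma$ is an automorphism. Also $W_j^L\to W_j$ in norm.

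(D) The operators $W_j^L$ and $W_j$ are $C^\infty$ in $(f,\delta)$, with derivatives bounded uniformly in $j$ and $L$. They, and each of their derivatives, differ by $O(\ell^{-\infty})$ from their normalized partial traces onto $[j-\ell,j+\ell]$.

(E) The same construction on $\mathbb Z$ gives operators $W_j^{\mathbb Z}$ that satisfy (D) and are translates of each other, and $\|W_j-W_j^{\mathbb Z}\|=O(j^{-\infty})$.

These statements use only the finite range of $H$ and the rapid decay of $v$ and $w$. By Duhamel's formula, each derivative adds one commutator with a sum of localized terms and costs at most a power of $t$. By construction, $\gamma$ commutes with $\beta$, and all the operators $W$ are $\beta$-invariant.
\vspace{3mm}

{\em Step 2. The Hamiltonian of the walls.} For a $\beta$-invariant $A$, let $\langle A\rangle$ be its expectation in any constant configuration. Define on $\cK$
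\begin{equation}\label{a4}
T(f,\delta)=\sum_jP\left(W_j-\langle W_j\rangle\right)P,\qquad h=T+\frac{q\delta}fP_2 .
\end{equation}

\begin{Lemma}\label{eff}
(a) The operator $T$ is bounded, self-adjoint and $C^\infty$ in $(f,\delta)$. For $T$ and for each of its derivatives,
$$\|\chi_{m+\ell}\,T(1-\chi_m)\|=O(\ell^{-\infty}),\qquad\|[T,P_2]\,\chi_\ell\|=O(\ell^{-\infty}).$$

(b) Let $x$ have type $\nu$, and let its walls lie at distance at least $\ell$ from each other and from the edge. Then
$$T|x\rangle=\sum_i\sum_{|z|<\ell}t_\nu(z)\,|x_1,\ldots,x_i+z,\ldots\rangle+O(\ell^{-\infty}).$$
Here $t_\nu(-z)=\overline{t_\nu(z)}$, and $t_\nu(z)=O(|z|^{-\infty})$ together with its derivatives in $(f,\delta)$.

(c) If $\Psi\in\cA$ is conserved, then $P\gamma(\Psi)P$ commutes with $h$. If $\Psi$ is also invertible, then $\langle0|\gamma(\Psi)|0\rangle\ne0$.
\end{Lemma}

\begin{proof}
By (D), we can write $W_j-\langle W_j\rangle=\sum_{l\ge1}W_{j,l}$. The terms are self-adjoint, $\beta$-invariant and supported in $[j-l,j+l]$. They satisfy $\langle W_{j,l}\rangle=0$, and they and their derivatives are $O(l^{-\infty})$.

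If no wall of $x$ touches $[j-l,j+l]$, then any change of spins there adds walls and raises the energy. Hence $PW_{j,l}|x\rangle=0$. So, for given $l$ and $x$, only $O(l)$ values of $j$ contribute, and each leads to $O(l^p)$ configurations. By the Schur test, the terms with a given $l$ form an operator of norm $O(l^{-\infty})$. This operator maps $\cK^m$ into $\cK^{m+2l+1}$. A term that changes the type must change $s_1$ and all the walls, so it acts within $\cK^{2l+1}$. This proves (a).

For (b), discard the terms with $l>\ell/4$ and use (E) to replace $W$ by $W^{\mathbb Z}$. Each remaining term touches at most one wall. The other walls are unchanged, so the type is preserved and the term can only move this wall. Thus (b) holds with
$$t_\nu(z)=\sum_{j\in\mathbb Z}\langle\nu,z|\,W_j^{\mathbb Z}-\langle W_j^{\mathbb Z}\rangle\,|\nu,0\rangle,$$
where $|\nu,z\rangle$ is the configuration on $\mathbb Z$ that vanishes on the right and has a single wall, of type $\nu$, on the bond $z$.

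For (c), define $h^L$ on $P\cH_L$ by (\ref{a4}) with $W_j^L$ in place of $W_j$, and extend it by zero. The same estimates show that the $h^L$ are uniformly bounded and converge strongly to $h$. By (A), we have $\widetilde H^L=E^L+pq+fh^L$ on the invariant subspace $P\cH_L$. For local $A$,
$$U^*\alpha_t^L(A)U=e^{it\widetilde H^L}\,U^*AU\,e^{-it\widetilde H^L}.$$
We compress this identity to $P\cH_L$ and let $L\to\infty$. This gives
$$P\gamma(\alpha_t(A))P=e^{itfh}\,P\gamma(A)P\,e^{-itfh}.$$
Next, $\int v(t)e^{it(\widetilde H^L-E^L)}dt=|0\rangle\langle0|$ on $\cH_L$. In the limit we get, for local $A$ and $B$,
$$\int v(t)\,\langle0|\gamma(B\alpha_t(A))|0\rangle\,dt=\langle0|\gamma(B)|0\rangle\,\langle0|\gamma(A)|0\rangle .$$
Both identities extend to $\cA$ by continuity. Now take $A=\Psi$ and $B=\Psi^{-1}$.
\end{proof}

{\em Step 3. Taylor coefficients.} Let $\delta=0$, and write
$$\widetilde H^L\sim\sum_{k\ge0}f^k\widetilde H_k,\qquad T(f,0)\sim\sum_{k\ge1}f^{k-1}T_k .$$
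For large $L$, a given off-diagonal element of $T_k$ equals the corresponding element of $\widetilde H_k$.

The operator $T_1=PVP$ moves one wall to an empty neighboring bond. A step to the right has amplitude $e^{-i\phi}$ for type 1 and $e^{i\phi}$ for type 2. We multiply the basis vectors by $e^{-i\phi\sum x_i}$ and $e^{i\phi\sum x_i}$ respectively. Then all these amplitudes become $1$, and Lemma~\ref{eff} remains valid.

\begin{Lemma}\label{tay}
(a) $T_k\cK^m\subset\cK^{m+k}$, and the range of $[T_k,P_2]$ lies in $\cK^k$.

(b) For the string of Lemma \ref{string}, $\langle s^N|T_N|s\rangle\neq0$.
\end{Lemma}

\begin{proof}
Consider the operators that change spins only in an interval of at most $k$ sites, and act trivially outside this interval and its two neighbors. Let $\cL_k$ be their span. Two such operators commute unless their intervals meet or are adjacent. It follows that
$$[H_0,\cL_k]\subset\cL_k,\qquad[\cL_k,\cL_l]\subset\cL_{k+l},\qquad[\cL_k,\cB_l]\subset\cB_{k+l}.$$
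By the Dyson expansion, the coefficients of $f^{k-1}$ in $K$ and in $\overline V_j$ belong to $\cL_k$. Hence $\widetilde H_k\in\cL_k$. Moreover, the coefficient $U_k$ of $f^k$ in $U$ changes at most $k$ spins, and the coefficient $\Psi_k$ of $f^k$ in $U\sigma_1U^*$ belongs to $\cB_k$.

A term of $\widetilde H_k$ alters bonds only within $k+1$ consecutive positions. If it maps a configuration in $\cK^m$ to another one in $\cK$, it alters an existing wall. If it changes the type, it changes $s_1$ and alters all walls. This proves (a).

For (b), take $L>N$ and put $C_j=[\widetilde H_j,\sigma_1]\in\cB_j$. Then $C_0=0$, and $C_j$ commutes with $H_0$ by (B). Since $D_jD_j'\ne0$, we have
\begin{equation}\label{a5}
C_j[j]=C_j[j]'=0,\qquad j<N .
\end{equation}
The identity $[H^L,U\sigma_1U^*]=U[\widetilde H^L,\sigma_1]U^*$ gives, for $k\le N$,
$$G_k=[H_0,\Psi_k]+[V,\Psi_{k-1}]=\sum_{i+j+l=k}U_iC_jU_l^* .$$
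Consider an element of $U_iC_jU_l^*$ that changes the first $k$ spins as the string prescribes. The factors change at most $i$, $j$ and $l$ spins. So each of these $k$ spins is changed by exactly one factor, no other spin is changed, and $C_j$ changes precisely the spins $1,\ldots,j$. For $j<k$ its contribution is $C_j[j]$ or $C_j[j]'$, which vanishes by (\ref{a5}).

Thus $G_k[k]=C_k[k]$ for $k\le N$, and $G_k[k]'=C_k[k]'$ for $k<N$. Lemmas \ref{prod} and \ref{string} now give $C_N[N]\neq0$, which implies (b).
\end{proof}

{\em Step 4. Conversion at equal kinetic energy.} A nonzero matrix element between the two types is not yet a scattering amplitude, because it might be removed by a change of basis. We remove all that can be removed.

Let $u_m(2\cos\kappa)=\sin m\kappa/\sin\kappa$. This is a polynomial of degree $m-1$, and $\xi u_m(\xi)=u_{m+1}(\xi)+u_{m-1}(\xi)$ with $u_0=0$. To a finite matrix $R:\cK_1\to\cK_2$ we assign
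$$\widehat R(\xi,\eta)=\sum_{x,y}\langle y|R|x\rangle\,\det[u_{x_i}(\xi_l)]\,\det[u_{y_i}(\eta_l)],\qquad\xi\in\mathbb R^p,\ \eta\in\mathbb R^q .$$
This identifies the matrices acting within $\cK^m$ with the polynomials that are antisymmetric in $\xi$ and in $\eta$ and have degree less than $m$ in each variable. The matrix $[T_1,X]$ corresponds to $\Lambda\widehat X$, where $\Lambda=\sum\eta_l-\sum\xi_l$.

\begin{Lemma}\label{shell}
There are an integer $k$, $2\le k\le N$, and unitary operators $Y(f)$ on $\cK$, analytic in $f$, with $Y(0)=1$ and $Y(f)=1$ on $\cK\ominus\cK^{N-1}$, such that
$$P_2\,Y^*T(f,0)Y\,P_1=f^{k-1}R+O(|f|^k).$$
Here $R$ is a finite matrix, and $\widehat R$ is not divisible by $\Lambda$.
\end{Lemma}

\begin{proof}
Let $k$ be the least index with $R=P_2T_kP_1\ne0$. By Lemma~\ref{tay}, $2\le k\le N$ and $R$ acts within $\cK^k$. If $\Lambda$ does not divide $\widehat R$, we are done.

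Otherwise the quotient is antisymmetric and has degree less than $k-1$ in each variable. So $R=[T_1,X]$, where $X$ acts within $\cK^{k-1}$. The configurations $s$ and $s^N$ have a wall on the bond $N$, so they are orthogonal to $\cK^{N-1}$. Hence $\langle s^N|[T_1,X]|s\rangle=0$, and Lemma~\ref{tay}(b) shows that $k<N$.

Put $S=X^*-X$ and replace $T$ by $e^{-f^{k-1}S}\,Te^{f^{k-1}S}$. This keeps $T_1,\ldots,T_{k-1}$ and makes $P_2T_kP_1$ vanish. An $m$-fold commutator of $T_j$ with $S$, $m\ge1$, contributes to the coefficient with index $j+m(k-1)$ and acts within $\cK^{j+k-1}$. So part (a) of Lemma~\ref{tay} persists. Part (b) persists because $S$ annihilates $s$ and $s^N$. We repeat the argument. The index $k$ increases each time, so the process stops at some $k\le N$.
\end{proof}

From now on $\delta$ is restricted by (\ref{a1}). Put
$$h_f=Y^*hY,\qquad R_f=f^{1-k}\,[h_f,P_2].$$
The contribution of $\delta$ to $[h_f,P_2]$ is $O(\delta)=O(|f|^k)$, because $Y=1+O(f)$. Since $Y-1$ acts within $\cK^{N-1}$, parts (a) and (b) of Lemma~\ref{eff} hold for $Y^*TY$ too. Taylor's formula now gives, in norm as $f\to0$,
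\begin{equation}\label{a6}
h_f\to T_1,\qquad R_f\to R^*-R,
\end{equation}
and also, uniformly for small $f$,
\begin{equation}\label{a7}
\|R_f\chi_\ell\|=O(\ell^{-\infty}).
\end{equation}

{\em Step 5. The scattering amplitude.} We construct scattering states by Cook's method, as in \cite[Sect.~XI.14]{RS} and \cite{Y}.

By Lemma~\ref{shell}, there is a point with coordinates $\xi_l=2\cos\kappa_l^-$, $\eta_l=2\cos\kappa_l^+$, where $\kappa_l^\pm\in(0,\pi)$, at which $\Lambda=0$ and $\widehat R\ne0$. Moving it slightly in the hyperplane $\Lambda=0$, we may assume that for each sign the numbers $\sin\kappa_l^\pm$ are distinct. Fix smooth functions $b_l^\pm\ge0$, positive at $\kappa_l^\pm$ and supported in small neighborhoods of these points.

The real functions
$$e_\nu(\kappa)=\sum_zt_\nu(z)e^{-i\kappa z}+(\nu-1)\,\delta/f,\qquad\nu=1,2,$$
tend to $2\cos\kappa$ in $C^\infty$ as $f\to0$. Put
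$$g_l^-(m,t)=\int b_l^-(\kappa)\,e^{i\kappa m-ite_1(\kappa)}d\kappa,\qquad
g_l^+(m,t)=\int b_l^+(\kappa)\,e^{-i\kappa m-ite_2(-\kappa)}d\kappa,$$
and
$$\Phi^\pm(t)=\sum_x\det[g_l^\pm(x_i,t)]\,|x\rangle,\qquad\Phi^-\in\cK_1,\quad\Phi^+\in\cK_2 .$$

For each sign, choose disjoint compact intervals $I_l\subset(0,\infty)$ whose interiors contain the values of $2\sin\kappa$ on the supports of the $b_l^\pm$. Let $\pm t\ge1$ and let $f$ be small. Integration by parts shows that $g_l^\pm(m,t)=O((|m|+|t|)^{-\infty})$ for $m\notin|t|I_l$, and the same holds for $\partial_tg_l^\pm$. So, up to an error $O(|t|^{-\infty})$, the vectors $\Phi^\pm$ and $\partial_t\Phi^\pm$ are carried by $O(|t|^p)$ configurations whose walls lie at distance at least $c|t|$ from each other and from the edge.

On the full lattice, the determinants solve the equation of independent particles with dispersion $e_\nu$. Therefore Lemma~\ref{eff}(b) yields
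$$\|(i\partial_t-h_f)\Phi^\pm(t)\|=O(|t|^{-\infty}),\qquad\pm t\ge1 .$$
It follows that $e^{ith_f}\Phi^\pm(t)$ converges as $t\to\pm\infty$, uniformly in $f$. So there are solutions $\psi^\pm(t)$ of $i\partial_t\psi=h_f\psi$ with
\begin{equation}\label{a8}
\|\psi^\pm(t)-\Phi^\pm(t)\|\le C(1+|t|)^{-2},\qquad\pm t\ge0,
\end{equation}
where $C$ does not depend on $f$.

By this uniformity and (\ref{a6}), as $f\to0$ each $\psi^\pm(t)$ tends to the corresponding solution $\psi_0^\pm(t)$ for $T_1$. The latter describes free fermions on a half-line. It is obtained from $\Phi^\pm$ by putting $e_\nu=2\cos\kappa$ and replacing $g(m,t)$ by $g(m,t)-g(-m,t)$. In the variable $\xi=2\cos\kappa$,
$$g_l^\pm(m,t)-g_l^\pm(-m,t)=\mp i\int b_l^\pm\,u_m(\xi)\,e^{-it\xi}\,d\xi .$$
Fourier inversion now gives
\begin{equation}\label{a9}
M:=\int_{\mathbb R}\langle\psi_0^+(t),R\,\psi_0^-(t)\rangle\,dt
=c_0\int_{\Lambda=0}\widehat R\,\prod_lb_l^-\prod_lb_l^+\,dS,\qquad c_0\neq0 .
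\end{equation}
If the supports are small enough, the values of $\widehat R$ on them lie in an open half-plane whose boundary passes through $0$. Hence $M\neq0$.

The scalar product $\langle\psi^+,\psi^-\rangle$ does not depend on $t$. By (\ref{a8}), the function $\langle\psi^+(t),P_2\psi^-(t)\rangle$ tends to it as $t\to+\infty$, and tends to $0$ as $t\to-\infty$. Integrating its derivative, we obtain
$$\langle\psi^+,\psi^-\rangle=if^{k-1}\int_{\mathbb R}\langle\psi^+(t),R_f\psi^-(t)\rangle\,dt .$$
By (\ref{a7}) and (\ref{a8}), $\|R_f\psi^\pm(t)\|\le C(1+|t|)^{-2}$ for $\pm t\ge0$. Since $R_f^*=-R_f$, the integrand has an integrable majorant on the whole line. By dominated convergence and (\ref{a6}),
\begin{equation}\label{a10}
\langle\psi^+,\psi^-\rangle=-if^{k-1}\left(M+o(1)\right),\qquad f\to0 .
\end{equation}
We choose $f_0$ so that this amplitude is not zero for $0<|f|<f_0$.
\vspace{3mm}

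{\em Step 6. Conclusion.} Fix such an $f$ and suppose that $\Psi$ is a strong zero mode. By Lemma~\ref{eff}(c), the operator $B=Y^*P\gamma(\Psi)PY$ commutes with $h_f$. Let $\lambda_1$ and $\lambda_2$ be the expectations of $\gamma(\Psi)$ in the constant configurations with values $-p$ and $-2q$.

Let $A$ be local, and let all walls of $x$ lie far to the right of its support. Any change of spins made by $A$ adds walls. So $PA|x\rangle$ equals $|x\rangle$ times the expectation of $A$ in the constant configuration with value $s_1$. Approximating $\gamma(\Psi)$ in norm by local operators and using (\ref{a8}), we get
$$\lim_{t\to-\infty}\|(B-\lambda_1)\psi^-(t)\|=0,\qquad
\lim_{t\to+\infty}\|(B^*-\overline\lambda_2)\psi^+(t)\|=0 .$$
These norms do not depend on $t$, so they vanish. Therefore
$$\lambda_1\langle\psi^+,\psi^-\rangle=\langle\psi^+,B\psi^-\rangle=\lambda_2\langle\psi^+,\psi^-\rangle,$$
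and (\ref{a10}) gives $\lambda_1=\lambda_2$.

On the other hand, let $\lambda_0=\langle0|\gamma(\Psi)|0\rangle$, which is not zero by Lemma~\ref{eff}(c). Since $\gamma$ commutes with $\beta$, (\ref{i2}) gives $\lambda_1=\zeta^p\lambda_0$ and $\lambda_2=\zeta^{2q}\lambda_0$, where $\zeta$ is a primitive cube root of unity. Thus $3$ divides $p-2q$, and hence $p+q$. This contradiction completes the proof.
\end{proof}

\section{Comments and generalizations}

1. The equality $\lambda_1=\lambda_2$ in Step 6 uses neither the charge nor the invertibility of $\Psi$. Applying it also to $\beta(\Psi)$, we obtain a more general statement. In the region (\ref{i6}), every conserved element of $\cA$ has the same expectation in the three ordered ground states.
\vspace{3mm}

2. Theorem \ref{thm1} leaves out countably many angles, namely those with $r=p/q$ and $3\mid p+q$. There all denominators $D_k$ are at least $1/q$ in modulus, so the elements (\ref{d1}) grow at most exponentially. This set contains $\theta=\pi/6$, where $r=2$ and a strong zero mode is expected \cite{F12,MPSK}. We do not decide whether the series converges at these angles.
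\vspace{3mm}

3. For every irrational $r$, Theorem \ref{thm1} excludes zero modes that continue $\sigma_1$ analytically in $f$. For generic $r$, Corollary \ref{cor} excludes all zero modes along a sequence $f\to0$. We do not prove that, for a given irrational $r$, they are absent for {\em every} small $f\neq0$. The method of Sect.~5 would then require control of the amplitude (\ref{a10}) uniformly in $p$ and $q$.

\end{document}
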